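\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal concentration for sums of random matrices]{Optimal concentration for sums of random hermitian matrices, and mixing times on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60E15, 60B15, 26C10}
\keywords{Concentration of measure, Haar measure, random matrix, real-rooted polynomial, spline, mixing time}

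\begin{abstract}
We show that the empirical distribution function of the sum of two independently rotated hermitian matrices of order $n$ has variance at most $(\log(n+1)+2)/4n^2$ at every point, whatever the two spectra are. A deviation of size $t$ has probability at most $2\exp(-cn^2t^2/\log(2+1/t))$. Both bounds are optimal up to constants. They improve Chatterjee's bounds by a factor of $n$ in the variance and in the exponent. We also remove the conjugation invariance hypothesis and a logarithmic term from his concentration theorem for compact groups.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
Chatterjee \cite{chatterjee07} proved that the mixing time of a conjugation invariant random walk on a compact group controls the concentration of the Haar measure. He deduced that the empirical distribution function of a sum of two randomly rotated hermitian matrices has variance $O(n^{-1}\log n)$, uniformly in the spectra. This is roughly what independent eigenvalues would give. Eigenvalues repel, and much smaller fluctuations have since been established, but under regularity assumptions on the spectra.

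In this paper we find the correct order of the fluctuations, $\sqrt{\log n}/n$, and the correct tails, with no assumptions. We also strengthen the theorem for general groups. The two proofs are independent of each other.

We state the random matrix result (Theorem \ref{free}) first and the result for groups (Theorem \ref{gpaction}) second. An outline of the arguments and a review of earlier work complete this section. All proofs are in Section \ref{proof}. The letters $\kappa$ and $c$ denote positive universal constants that may change from line to line.

\subsection{The random matrix result}
For a hermitian matrix $M$ of order $n$, let $F_M(x)$ be the proportion of its eigenvalues that lie in $(-\infty,x]$. Let $\rho_M$ be the law of $UMU^*$, where $U$ is a Haar distributed unitary matrix. Put
\[
L_n:=\log(n+1)+2 .
\]

\begin{thm}\label{free}
Let $M$ and $N$ be arbitrary hermitian matrices of order $n$. Let $A\sim\rho_M$ and $B\sim\rho_N$ be independent, let $H=A+B$, and fix $x\in\rr$. Then $nF_H(x)$ has the law of a sum of $n$ independent Bernoulli variables, and for all $t>0$,
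\begin{gather}
\var(F_H(x))\le \frac{L_n}{4n^2},\qquad
\pp\{|F_H(x)-\ee F_H(x)|\ge t\}\le 2\exp\Bigl(-\frac{2n^2t^2}{L_n}\Bigr),\label{main1}\\
\pp\{|F_H(x)-\ee F_H(x)|\ge t\}\le 2\exp\Bigl(-\frac{n^2t^2}{\kappa\log(2+1/t)}\Bigr).\label{main2}
\end{gather}
Moreover, for $n\ge3$,
\begin{equation}\label{main3}
n^2\var(F_H(x))\le \pi^{-2}\log n+\kappa\log\log n .
\end{equation}
\end{thm}

\begin{cor}\label{kolm}
In the same setting, $\ee\sup_x|F_H(x)-\ee F_H(x)|\le (L_n+1)/n$.
\end{cor}

The Bernoulli representation gives a central limit theorem for $F_H(x)$ whenever $n^2\var(F_H(x))\to\infty$. The theorem also covers products. If $M$ is positive definite, the eigenvalues of $A^{1/2}BA^{1/2}$ in $(-\infty,x]$ are as many as the nonpositive eigenvalues of $B-xA^{-1}$.

The next result shows that the variance bound and the exponent in \eqref{main2} have the right order, from the scale of the standard deviation up to macroscopic deviations.

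\begin{prop}\label{sharp}
Let $n$ be even, let $M=N$ be an orthogonal projection of rank $n/2$, and let $x=1-2^{-1/2}$. If $\kappa\sqrt{\log n}/n\le t\le c$, then
\[
\pp\{F_H(x)-\ee F_H(x)\ge t\}\ge \exp\Bigl(-\frac{\kappa n^2t^2}{\log(1/t)}\Bigr).
\]
In particular, $\var(F_H(x))\ge c\,n^{-2}\log n$ for large even $n$.
\end{prop}

In this example $n^2\var(F_H(x))\sim(2\pi^2)^{-1}\log n$, by known asymptotics of Hankel determinants \cite{cg21,dik11}. So the leading constant in \eqref{main3} is within a factor $2$ of the best one. We expect the best constant to be $(2\pi^2)^{-1}$, but we do not prove this. Our method also does not cover orthogonal rotations.

\subsection{The result for compact groups}
Let $G$ be a compact group and let $X$ be Haar distributed on $G$. Let $Y$ be an independent $G$-valued random variable such that $Y^{-1}$ has the same law as $Y$, and let $Y_1,Y_2,\ldots$ be i.i.d.\ copies of $Y$. Following \cite{chatterjee07}, put
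\[
\|f\|_Y:=\sup_{x\in G}\bigl[\ee(f(x)-f(Yx))^2\bigr]^{1/2}.
\]

\begin{thm}\label{gpaction}
Let $\tau$ be a positive integer with $d_{TV}(Y_1\cdots Y_\tau,X)\le1/4$. Let $f:G\to\rr$ be bounded and measurable, with $\ee f(X)=0$ and $\|f\|_Y\le B$. Then $\ee e^{\theta f(X)}\le e^{4\tau B^2\theta^2}$ for all $\theta\in\rr$. Consequently $\var(f(X))\le8\tau B^2$, and $\pp\{|f(X)|\ge t\}\le2e^{-t^2/(16\tau B^2)}$ for all $t\ge0$.
\end{thm}

The corresponding theorem of \cite{chatterjee07} requires the law of $Y$ to be invariant under conjugation. If $d_{TV}(Y_1\cdots Y_k,X)\le ae^{-bk}$ for all $k$, it has
\[
b^{-1}\log^+(4a\|f\|_\infty/B)+(1-e^{-b})^{-1}
\]
in place of our $16\tau$. Under that hypothesis we may take $\tau=\max\{1,\lceil b^{-1}\log4a\rceil\}$, so the dependence on $\|f\|_\infty/B$ disappears. The order $\tau B^2$ cannot be lowered in general. For the lazy simple random walk on $\mathbb Z/m\mathbb Z$, both the mixing time and the variance of the distance to $0$ are of order $m^2$.

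\subsection{Outline of the proofs}
For Theorem \ref{gpaction} we start the walk from a tilted Haar measure. The change in the mean of $f$ is bounded by the entropy that the walk loses, and after $2\tau$ steps half of the mass is in equilibrium.

Theorem \ref{free} is about the number $\nn$ of negative eigenvalues of $\diag(a)-U\diag(b)U^*$. We first express $\Phi(z)=\ee z^{\nn}$ as a ratio of two determinants. The numerator is an interpolation determinant for splines, and Rolle's theorem shows that its nonzero roots are negative, say $-e^{s_\ell}$. Then $\var(\nn)$ is roughly the density of the points $s_\ell$ near $0$. The same density at other places governs the tails.

The main step is to show that the $s_\ell$ cannot be crowded. The polynomial $\Phi$ does not change when one M\"obius map is applied to all the $a_i$ and $b_j$. Apply such a map to the $a_i$ alone, and let $w_\ell$ be the invariant speed of $s_\ell$. Put $\ep_\ell=\prod_{\ell'\ne\ell}\tanh(|s_{\ell'}-s_\ell|/2)$. The commutation relations of $\mathfrak{sl}_2$ give $w_\ell\ge2\ep_\ell^{-2}$, and its Casimir element gives $w_\ell\le2n(1-\ep_\ell^2)^{-1/2}$. Thus $\ep_\ell^2\ge1/(n+1)$. Since $\ep_\ell$ is exponentially small in the local density, that density is $O(\log n)$.

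\subsection{Discussion of existing literature}
Kargin \cite{kargin12} bounded the probability that $F_H$ differs by more than $t$ from the distribution function of the free convolution by $\exp(-Ct^2n^2(\log n)^{-\ep})$. He assumed that the free convolution has a bounded density and that $t\ge C'(\log n)^{-\ep/4}$. The constants depend on $\ep$, on the density and on the norms of $M$ and $N$. E.~Meckes and M.~Meckes \cite{meckes13} obtained concentration at scale $n^{-2/3}$ in Wasserstein distance for matrices of bounded norm.

The strongest earlier results are those of Bao, Erd\H os and Schnelli. They reach the scale $n^{-1+\ep}$ in the regular bulk \cite{bes17} and at regular edges \cite{bes20}, for spectra close to fixed limiting measures. These papers, like Kargin's, also identify the centering with the free convolution, which we do not attempt. For arbitrary spectra we know of no earlier bound on $F_H(x)-\ee F_H(x)$ below the scale $n^{-1/2}$.

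Bernoulli representations of counts are familiar for determinantal processes with hermitian kernels \cite{hkpv06}. We do not use any such description of the spectrum of $H$. Lemma \ref{formula} is a discontinuous relative of the determinantal formulas of Gross and Richards \cite{gr89} for unitary integrals. The link between unitary orbits and splines appears in \cite{ov96}, and counting sign changes of splines by Rolle's theorem is a classical tool of total positivity \cite{karlin68}.

Chatterjee's theorem for groups was extended to matrix valued functions in \cite{pmt13}. Related bounds for Markov chains use curvature or modified logarithmic Sobolev constants \cite{paulin16,salez25}. Our proof of Theorem \ref{gpaction} borrows the duality of Bobkov and G\"otze \cite{bg99}, and the comparison of displacement with entropy production that underlies transport-information inequalities \cite{fs18,glwy09}.

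\section{Proofs}\label{proof}
\subsection{Proof of Theorem \ref{gpaction}}
Let $\mu$ be the Haar measure and let $Q$ be the law of $(X,YX)$. Since $Y$ is symmetric, $Q$ is invariant under exchange of the coordinates. Let $\nu$ be a probability measure whose density $h$ is bounded away from $0$ and $\infty$, and write $D(\nu)=\int h\log h\,d\mu$. Let $\nu_k$, with density $h_k$, be the law of the walk after $k$ steps when it starts from $\nu$. Consider the probability measures
\[
Q_1=h_k(x)\,Q(dx,dy),\qquad Q_2=h_{k+1}(y)\,Q(dx,dy).
\]
The second marginal of $Q_1$ is $\nu_{k+1}$, so the relative entropy of $Q_1$ with respect to $Q_2$ is $D(\nu_k)-D(\nu_{k+1})$. The marginals of $Q_2$ are $\nu_{k+2}$ and $\nu_{k+1}$. Hence $g(x,y)=f(x)-f(y)$ satisfies
\[
Q_1g-Q_2g=\nu_kf-\nu_{k+2}f,\qquad Q_1g^2\le B^2,\qquad Q_2g^2\le B^2.
\]
Let $q_1,q_2$ be the densities of $Q_1,Q_2$ with respect to $Q$. We factor $q_1-q_2=(\sqrt{q_1}-\sqrt{q_2})(\sqrt{q_1}+\sqrt{q_2})$ and recall that $\int(\sqrt{q_1}-\sqrt{q_2})^2dQ$ is at most the relative entropy. The Cauchy--Schwarz inequality gives
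\[
|\nu_kf-\nu_{k+2}f|\le2B\sqrt{D(\nu_k)-D(\nu_{k+1})}.
\]
Summing over $k=0,2,\ldots,2\tau-2$, we get $|\nu f-\nu_{2\tau}f|\le2B\sqrt{\tau D(\nu)}$.

The law of $Y_1\cdots Y_\tau$ dominates $q\mu$ for some $0\le q\le1$ with $\int q\,d\mu\ge3/4$. Since $uv\ge u+v-1$ on $[0,1]^2$, we have $q*q\ge1/2$. Therefore $\nu_{2\tau}=(\mu+\nu')/2$, where $\nu'$ is a mixture of translates of $\nu$. By convexity $D(\nu')\le D(\nu)$, and
\[
|\nu f|\le2B\sqrt{\tau D(\nu)}+\tfrac12|\nu'f|.
\]
As $f$ is bounded, iteration yields $|\nu f|\le4B\sqrt{\tau D(\nu)}$. Taking $h$ proportional to $e^{\theta f}$, we conclude that
\[
\log\ee e^{\theta f(X)}=\theta\,\nu f-D(\nu)\le4|\theta|B\sqrt{\tau D(\nu)}-D(\nu)\le4\tau B^2\theta^2 .
\]
The other two assertions follow by letting $\theta\to0$ and by Markov's inequality. \qed

\subsection{A determinantal formula}
For $a,b\in\rr^n$, let $\nn=\nn(a,b)$ be the number of negative eigenvalues of $\diag(a)-U\diag(b)U^*$, and let
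\[
\Phi(z)=\Phi(a,b;z):=\ee z^{\nn}.
\]
Suppose that $a_i\ne b_j$ for all $i,j$. The determinant of this matrix is a real analytic function of $U$ that is nonzero at $U=I$, so the matrix is almost surely invertible. Hence $\Phi$ is continuous at such $(a,b)$, and
\begin{equation}\label{swap}
\Phi(a,b;z)=z^n\Phi(b,a;1/z).
\end{equation}
Call $(a,b)\in\rr^m\times\rr^m$ \emph{generic} if its $2m$ entries are distinct. For an integer $d\ge0$ define
\[
K_d(x,y):=(x-y)^d z^{\mathbf 1\{x<y\}},\qquad T_d(a,b;z):=\det[K_d(a_i,b_j)]_{i,j\le m}.
\]
For $m=n$, the binomial theorem gives $T_{n-1}(a,b;1)=c_n\Delta(a)\Delta(b)$, where $\Delta$ is the Vandermonde determinant and $c_n\neq0$.

\begin{lmm}\label{formula}
For generic $(a,b)\in\rr^n\times\rr^n$,
\[
\Phi(a,b;z)=T_{n-1}(a,b;z)/T_{n-1}(a,b;1).
\]
\end{lmm}
\begin{proof}
We use induction on $n$; the case $n=1$ is clear. Both sides are invariant under permutations of $a$ or of $b$, and under a common translation.

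Suppose that all entries are nonzero, and put $a_i'=-1/a_i$ and $b_j'=-1/b_j$. Let $\alpha$ and $\beta$ be the numbers of negative entries of $a$ and $b$. With $A=\diag(a)$ and $B=U\diag(b)U^*$, compute the inertia of $\bigl(\begin{smallmatrix}A&I\\ I&B^{-1}\end{smallmatrix}\bigr)$ from each of its two Schur complements. This gives $\nn(a,b)=\nn(a',b')+\alpha-\beta$. The same identity for $n=1$, together with $a_i'-b_j'=(a_i-b_j)/(a_ib_j)$, shows that the right side of the lemma also changes by the factor $z^{\alpha-\beta}$.

Translate so that $b_n=0$. Both sides are continuous in $b_n$, so we may let $b_n\uparrow0$ and invert. It thus suffices to show that the two sides have the same limit as $b_n\to+\infty$ with the other entries fixed. Let $a_1<\cdots<a_n$ and $\hat b=(b_1,\ldots,b_{n-1})$.

In this limit one eigenvalue of $A-B$ tends to $-\infty$. The others tend to the eigenvalues of the compression of $A-B$ to $(Ue_n)^\perp$. The ordered eigenvalues $y$ of the compression of $A$ have density $(n-1)!\,\Delta(y)/\Delta(a)$ on $\prod_{i<n}[a_i,a_{i+1}]$ (see \cite{baryshnikov01}). Given $Ue_n$, the compression of $B$ is uniformly rotated with spectrum $\hat b$. So the left side tends to $z\,\ee\Phi(y,\hat b;z)$. We apply the induction hypothesis and integrate each row over its interval. Up to a factor depending only on $n$, the result is
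\[
\frac{z\det[K_{n-1}(a_{i+1},b_j)-K_{n-1}(a_i,b_j)]_{i,j<n}}{\Delta(a)\Delta(\hat b)}.
\]
On the right side, the last column divided by $(-b_n)^{n-1}$ tends to $(z,\ldots,z)^T$. Subtracting consecutive rows gives the same expression, again up to a factor depending only on $n$. The two factors agree because both sides equal $1$ at $z=1$.
\end{proof}

\subsection{Location of the zeros}
Let $\angle(u,v)\in[0,\pi]$ be the angle between two nonzero complex numbers. In the next two proofs we write
\[
k=d+1-m,\qquad \zeta=(-1)^kz,\qquad\theta=\angle(1,\zeta).
\]

\begin{lmm}\label{angle}
Let $m\ge1$, $d\ge0$, $k\ge-1$ and $z\ne0$. Let $g(x)=\sum_{j\le m}c_jK_d(x,b_j)$, with complex $c_j$ and distinct real $b_j$. If $x_1<\cdots<x_p$ and all $g(x_r)$ are nonzero, then
\begin{equation}\label{angleineq}
\angle\bigl((-1)^dz\,g(x_p),g(x_1)\bigr)+\sum_{r<p}\angle\bigl(g(x_r),g(x_{r+1})\bigr)\le(m-1)\pi+\theta .
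\end{equation}
\end{lmm}
\begin{proof}
Let $S(f)$ be the number of sign changes of a real function $f$ on $\rr$, and put
\[
V(g):=\int_0^\pi S(\re e^{i\varphi}g)\,d\varphi .
\]
Note that $\angle(u,v)$ is the measure of the set of $\varphi\in[0,\pi)$ for which $\re e^{i\varphi}u$ and $\re e^{i\varphi}v$ have opposite signs. By continuity we may assume in \eqref{angleineq} that $\gamma:=\sum_j c_j\ne0$. The direction of $g$ tends to that of $\gamma$ at $+\infty$ and to that of $(-1)^dz\gamma$ at $-\infty$. By the triangle inequality, the left side of \eqref{angleineq} is then at most $V(g)$.

We prove that $V(g)\le(m-1)\pi+\theta$ for all coefficients, by induction on $m$ with $k$ fixed. By Fatou's lemma $V$ is lower semicontinuous in the coefficients, so a dense set of them suffices.

If $m=1$, then $g$ has the two directions $\zeta c_1$ and $c_1$, and $V(g)=\theta$. If $m=2$ and $d=0$, then $k=-1$ and $g$ takes three successive values, the first being $z\gamma$ and the last $\gamma$. The three angles between three directions add up to at most $2\pi$, so $V(g)\le2\pi-\angle(1,z)=\pi+\theta$.

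In all other cases $m\ge2$ and $d\ge1$. Let $b_m$ be the largest $b_j$, and assume that $g(b_m)\ne0$. Put $y=1/(b_m-x)$ and $y_j=1/(b_m-b_j)$ for $j<m$. For $x\ne b_m$,
\[
\tilde g(y):=\frac{g(x)}{K_d(x,b_m)}=c_m+z^{-1}\sum_{j<m}c_j(b_j-b_m)^dK_d(y,y_j).
\]
On each side of $b_m$ the denominator has constant direction. For almost every $\varphi$, the function $\re e^{i\varphi}g$ does not vanish at $b_m$. Hence $V(g)\le V(\tilde g)$. The right side of the display is absolutely continuous in $y\in\rr$, so Rolle's theorem gives $V(\tilde g)\le\pi+V(\tilde g')$. Finally, $\tilde g'$ has the same form as $g$, with $(m-1,d-1)$ in place of $(m,d)$.
\end{proof}

From now on $n\ge2$.

\begin{lmm}\label{zeros}
Let $(a,b)\in\rr^m\times\rr^m$ be generic.
\begin{enumerate}
\item[(i)] If $d\ge1$ and $m\in\{d,d+2\}$, then $T_d(a,b;\cdot)$ either vanishes identically or has all its zeros in $[0,\infty)$.
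\item[(ii)] If $m=n$, then all zeros of $\Phi$ lie in $(-\infty,0]$. Let $\tilde a$ be obtained from $a$ by replacing $a_i$ with $x\notin\{b_1,\ldots,b_n\}$, and let $R(z)=\Phi(\tilde a,b;z)/\Phi(a,b;z)$. For $\im z>0$, we have $\im R(z)\le0$ if $x>a_i$, and $\im(R(z)/z)\le0$ if $x<a_i$.
\end{enumerate}
\end{lmm}
\begin{proof}
In (ii) take $d=n-1$. Thus $k=\pm1$ in (i) and $k=0$ in (ii). Let $\mathbf K(z)=[K_d(a_l,b_j)]_{l,j}$, and assume that $\det\mathbf K\not\equiv0$. Fix $i$ and $x\notin\{a_1,\ldots,a_m\}$, and put $P(y)=\prod_{l\ne i}(y-a_l)$. Define the rational function
\[
R(z):=\frac{P(a_i)}{P(x)}\sum_jK_d(x,b_j)\,(\mathbf K(z)^{-1})_{ji}.
\]
In case (ii) this agrees with the function in the statement, by Cramer's rule and Lemma \ref{formula}.

Suppose that $z\ne0$, that $\theta<\pi$, and that $\mathbf K(z)$ is invertible. We claim that $R=R(z)$ lies in the closed convex cone spanned by $1$ and $\zeta^{-1}$ if $x>a_i$, and in the one spanned by $1$ and $\zeta$ if $x<a_i$. We may assume that $R\ne0$.

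Let $x>a_i$. Let $\chi$ be the step function equal to $\zeta R$ on $(-\infty,a_i)$, to $1$ on $[a_i,x)$, and to $R$ on $[x,\infty)$. Let $\sigma(y)$ be the sign of $P$ just to the right of $y$. For $\eta>0$ there is a function $g_\eta$ as in Lemma \ref{angle} with
\[
g_\eta(a_i)=P(a_i),\qquad g_\eta(a_l)=\eta\,\chi(a_l)P'(a_l)\quad(l\ne i).
\]
As $\eta\to0$, we have $g_\eta(x)\to P(x)R$. So at each of the points $a_1,\ldots,a_m,x$, the direction of $g_\eta$ tends to that of $\chi\sigma$.

Apply \eqref{angleineq} to these points. At the rightmost one $\chi\sigma=R$, and $(-1)^dzR=(-1)^{m-1}\zeta R$ is the value of $\chi\sigma$ near $-\infty$. The left side of \eqref{angleineq} therefore tends to the sum of the angles through which $\chi\sigma$ jumps. These are $\pi$ at each $a_l$ with $l\ne i$, then $\angle(\zeta R,1)$ at $a_i$, and $\angle(1,R)$ at $x$. Hence
\[
\angle(1,R)+\angle(R,\zeta^{-1})\le\theta=\angle(1,\zeta^{-1}),
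\]
which proves the claim. If $x<a_i$, give $\chi$ the values $\zeta$, $R$, $1$ on $(-\infty,x)$, $[x,a_i)$, $[a_i,\infty)$ and argue in the same way.

Now let $z_0\ne0$ satisfy $\theta(z_0)<\pi$. By the claim, $R$ omits all negative values near $z_0$, so it has no pole there. This holds for all $i$ and $x$. If $z_0\ne1$, the functions $K_d(\cdot,b_j)$ are linearly independent, since their $d$th derivatives jump at different points. It follows that $\mathbf K^{-1}$ has no pole at $z_0$, and so $\det\mathbf K(z_0)\ne0$. The value $z_0=1$ arises only in case (ii), where $\Phi(1)=1$. This locates the zeros.

The inequalities in (ii) now follow from the claim, and by continuity they extend to $x=a_l$.
\end{proof}

\subsection{Separation of the zeros}
Write $\partial_i=\partial/\partial a_i$ and $\partial'_j=\partial/\partial b_j$. Put $\Psi=\log\Phi$ and
\[
D_{ij}:=\Phi\,\partial_i\partial_j'\Phi-\partial_i\Phi\,\partial_j'\Phi=\Phi^2\,\partial_i\partial'_j\Psi .
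\]
For $i\ne l$, let $\Phi^{il}$ be the polynomial $\Phi$ with $a_l$ replaced by a second copy of $a_i$. For $\im\omega>0$, let $q_\omega(x)=|x-\omega|^2/\im\omega$.

\begin{lmm}\label{identities}
Let $(a,b)$ be generic and $\lambda>0$. If $D_{ij}\not\equiv0$, then $D_{ij}(-\lambda)\neq0$. In all cases,
\begin{equation}\label{refl}
|D_{ij}(\lambda)|\le\frac{|\lambda-1|}{\lambda+1}\,|D_{ij}(-\lambda)|.
\end{equation}
Furthermore,
\begin{gather}
\Bigl|\sum_iq_\omega(a_i)\,\partial_i\Psi(\lambda)\Bigr|\le\sum_{i,j}|a_i-b_j|\sqrt{q_\omega(a_i)q_\omega(b_j)}\;\frac{|D_{ij}(\lambda)|}{\Phi(\lambda)^2},\label{ward}\\
\sum_{i,j}(a_i-b_j)^2D_{ij}=\sum_{i\ne l}\bigl(\Phi^2-\Phi^{il}\Phi^{li}\bigr).\label{casimir}
\end{gather}
\end{lmm}
\begin{proof}
Let $T(x,y)$ denote $T_{n-1}(a,b;z)$ with $a_i=x$ and $b_j=y$. The Desnanot--Jacobi identity gives
\[
T(x,y)T(x',y')-T(x,y')T(x',y)=\pm T^-T^+ .
\]
Here $T^-$ is the determinant of order $n-1$ with $a_i$ and $b_j$ deleted. The determinant $T^+$ has order $n+1$, with $a_i$ replaced by $x,x'$ and $b_j$ by $y,y'$. Lemma \ref{zeros}(i) applies to both. Divide by $(x-x')(y-y')$ and let $x,x'\to a_i$ and $y,y'\to b_j$. The limit is $(c_n\Delta(a)\Delta(b))^2D_{ij}$. By Hurwitz's theorem, $D_{ij}$ vanishes identically or has all its zeros in $[0,\infty)$. Also $D_{ij}(1)=0$, because $\Phi(1)\equiv1$. Factoring $D_{ij}$ proves the first two assertions.

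Next, fix $z>0$. A M\"obius map close to the identity preserves the order of the entries of $(a,b)$. It therefore multiplies the matrix $[K_{n-1}(a_i,b_j)]$ by row and column factors that do not depend on $z$, and leaves $\Phi$ unchanged. With $E_r=\sum_ia_i^r\partial_i$ and $E_r'=\sum_jb_j^r\partial_j'$, this means that
\begin{equation}\label{inv}
E_r\Psi=-E'_r\Psi\qquad(r=0,1,2).
\end{equation}
Hence $E_pE_r\Psi=-\sum_{i,j}a_i^pb_j^r\,\partial_i\partial_j'\Psi$. Since $[E_p,E_r]=(r-p)E_{p+r-1}$, we obtain
\[
(E_0\Psi,\ 2E_1\Psi,\ E_2\Psi)=\sum_{i,j}(a_i-b_j)\,(1,\ a_i+b_j,\ a_ib_j)\,\partial_i\partial_j'\Psi .
\]
A linear combination of these three identities reads
\[
\sum_i|a_i-\omega|^2\partial_i\Psi=\sum_{i,j}(a_i-b_j)\re[(a_i-\omega)(b_j-\bar\omega)]\,\partial_i\partial'_j\Psi,
\]
and \eqref{ward} follows. In the same way,
\begin{equation}\label{cas2}
\sum_{i\ne l}(a_i-a_l)^2\partial_i\partial_l\Psi=(E_0E_2+E_2E_0-2E_1^2)\Psi=-\sum_{i,j}(a_i-b_j)^2\partial_i\partial_j'\Psi .
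\end{equation}

Now regard $\Phi$ as a function of $a_i=x$ and $a_l=x'$. The other $n-2$ rows of the determinant in Lemma \ref{formula} are independent, because $\Phi(z)>0$. Passing to the quotient by their span, we can write
\[
\Gamma(x,x'):=(x-x')\Phi=\det(\gamma(x),\gamma(x')),
\]
where $\gamma$ is an $\rr^2$-valued function that is smooth near $a_i$ and near $a_l$. Letting $x'\to x$ shows that $\Phi^{il}=-\det(\gamma,\dot\gamma)(a_i)$, and likewise for $\Phi^{li}$. The Pl\"ucker relation for four vectors in the plane gives $\Gamma\Gamma_{xx'}-\Gamma_x\Gamma_{x'}=\Phi^{il}\Phi^{li}$ at $(a_i,a_l)$. Equivalently,
\[
\Phi^2\bigl((a_i-a_l)^2\partial_i\partial_l\Psi+1\bigr)=\Phi^{il}\Phi^{li}.
\]
Together with \eqref{cas2}, this proves \eqref{casimir} for $z>0$, and hence for all $z$.
\end{proof}

Call a generic pair $(a,b)$ \emph{regular} if, in a neighborhood of it,
\begin{equation}\label{factor}
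\Phi(z)=z^{r}\prod_{\ell=1}^p\frac{z+\lambda_\ell}{1+\lambda_\ell},
\end{equation}
where $r,p\ge0$ are fixed, the $\lambda_\ell=e^{s_\ell}$ are smooth, distinct and different from $1$, and for each $\ell$ some product $\partial_i\lambda_\ell\,\partial_j'\lambda_\ell$ is nonzero.

\begin{lmm}\label{dense}
Regular pairs are dense. At a regular pair, $\partial_is_\ell\ge0$ and $\partial'_js_\ell\le0$ for all $i,j,\ell$.
\end{lmm}
\begin{proof}
Letting $x\downarrow a_i$ in Lemma \ref{zeros}(ii) shows that $\im(\partial_i\Phi/\Phi)\le0$ on the upper half plane. So the poles of $\partial_i\Phi/\Phi$ are simple, with positive residues. At a regular pair this says that $\partial_i\lambda_\ell\ge0$. The sign of $\partial_j'\lambda_\ell$ then follows from \eqref{swap}.

The coefficients of $\Phi$ are rational functions on each component of the set of generic pairs. Hence the degree of $\Phi$ and its order of vanishing at $0$ are locally constant on an open dense set. Take $(a,b)$ in this set. If $\Phi$ is a monomial, then $(a,b)$ is regular.

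Otherwise $\nn$ takes at least two values. Since the unitary group is connected, $\diag(a)-U\diag(b)U^*$ is singular for some $U$. Thus every neighborhood of $0$ contains an eigenvalue with positive probability, and $y\mapsto\ee\nn(a+y\mathbf 1,b)$ is not constant near $0$. After an arbitrarily small translation of $a$, we therefore have $E_0\ee\nn\ne0$, so that $E_0\Psi\not\equiv0$.

The identity $E_0\Psi=\sum_{i,j}(a_i-b_j)D_{ij}/\Phi^2$ now shows that some $D_{ij}\not\equiv0$. By Lemma \ref{identities}, $\partial_i\Phi\,\partial_j'\Phi=-D_{ij}\ne0$ at every negative zero of $\Phi$. As $\partial_i\Phi/\Phi$ has simple poles, these zeros are simple. They are therefore smooth in $(a,b)$, with $\partial_i\lambda_\ell\,\partial_j'\lambda_\ell\ne0$. One more small change of $a_i$ makes every $\lambda_\ell$ different from $1$.
\end{proof}

The following proposition is the heart of the proof.

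\begin{prop}\label{sep}
Let $(a,b)$ be regular, and put
\[
\ep_\ell:=\prod_{\ell'\ne\ell}\frac{|\lambda_{\ell'}-\lambda_\ell|}{\lambda_{\ell'}+\lambda_\ell}=\prod_{\ell'\ne\ell}\tanh\frac{|s_{\ell'}-s_\ell|}{2}.
\]
Then $\ep_\ell^2\ge1/(n+1)$ for every $\ell$, and $\sum_\ell\ep_\ell^{-1}\le5n$.
\end{prop}
\begin{proof}
Put $u_i^\ell=\partial_is_\ell\ge0$ and $v^\ell_j=-\partial'_js_\ell\ge0$, and define $w_\ell>0$ by
\[
w_\ell^2:=\sum_{i,j}(a_i-b_j)^2u_i^\ell v_j^\ell .
\]
By M\"obius invariance, $\sum_ia_i^ru^\ell_i=\sum_jb_j^rv^\ell_j=:\mu_r$ for $r=0,1,2$. Hence $w_\ell^2=2(\mu_0\mu_2-\mu_1^2)$. Completing the square, we find that for every $\omega$,
\begin{equation}\label{cone}
\sum_iq_\omega(a_i)u_i^\ell=\sum_jq_\omega(b_j)v_j^\ell\ge\sqrt2\,w_\ell ,
\end{equation}
with equality at $\omega_\ell:=(\mu_1+\sqrt{-1}\,w_\ell/\sqrt2)/\mu_0$.

Fix $\ell$, and write $\lambda,\ep,w,u_i,v_j$ for the corresponding quantities. Let $\Phi'$ be the derivative in $z$. By \eqref{factor},
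\begin{equation}\label{deriv}
2\lambda|\Phi'(-\lambda)|=\ep\,\Phi(\lambda).
\end{equation}
Differentiating the relation $\Phi(-\lambda)=0$ gives $\partial_i\Phi(-\lambda)=\lambda u_i\Phi'(-\lambda)$ and $\partial_j'\Phi(-\lambda)=-\lambda v_j\Phi'(-\lambda)$. Therefore
\begin{equation}\label{atroot}
D_{ij}(-\lambda)=\tfrac14\ep^2\,\Phi(\lambda)^2u_iv_j .
\end{equation}

\emph{A lower bound for $w$.} Let $I_\ell$ be the set of $\ell'$ such that $\lambda_{\ell'}$ lies between $1$ and $\lambda$, including $\ell'=\ell$. Put $W_\ell=\sum_{\ell'\in I_\ell}w_{\ell'}$ and $\eta=|\lambda-1|/(\lambda+1)>0$. By \eqref{factor},
\[
\partial_i\Psi(\lambda)=(1-\lambda)\sum_{\ell'}\frac{u_i^{\ell'}}{1+\lambda+\lambda_{\ell'}+\lambda/\lambda_{\ell'}}.
\]
All terms of the sum are nonnegative, and the denominator is at most $2(1+\lambda)$ when $\ell'\in I_\ell$. So by \eqref{cone}, the left side of \eqref{ward} is at least $\eta W_\ell/\sqrt2$. Take $\omega=\omega_\ell$. By \eqref{refl}, \eqref{atroot} and the Cauchy--Schwarz inequality, the right side of \eqref{ward} is at most
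\[
\frac{\eta\ep^2}{4}\,w\,\Bigl(\sum_iq_\omega(a_i)u_i\sum_jq_\omega(b_j)v_j\Bigr)^{1/2}=\frac{\sqrt2\,\eta\,\ep^2w^2}{4}.
\]
We conclude that
\begin{equation}\label{lower}
w_\ell\le W_\ell\le\tfrac12\ep_\ell^2w_\ell^2 .
\end{equation}

\emph{An upper bound for $w$.} Let $R=\Phi^{il}/\Phi$. By Lemma \ref{zeros}(ii), one of $R(z)$ and $R(z)/z$ has nonpositive imaginary part on the upper half plane. Call it $\tilde R$. This real rational function is positive on $(0,\infty)$. It therefore has the form $\alpha_0+\sum_r\alpha_r/(z+\beta_r)$ with all $\alpha_r,\beta_r\ge0$, and its residue at $-\lambda$ lies in $[0,2\lambda\tilde R(\lambda)]$. In both cases, \eqref{deriv} gives
\[
|\Phi^{il}(-\lambda)|\le2\lambda R(\lambda)|\Phi'(-\lambda)|=\ep\,\Phi^{il}(\lambda).
\]
Let $\Sigma(z)=\sum_{i,j}(a_i-b_j)^2D_{ij}(z)$. By \eqref{atroot} and \eqref{refl}, $|\Sigma(\lambda)|\le\Sigma(-\lambda)=\ep^2w^2\Phi(\lambda)^2/4$. Using \eqref{casimir} first at $-\lambda$ and then at $\lambda$, we get
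\begin{align*}
\Sigma(-\lambda)&=-\sum_{i\ne l}\Phi^{il}(-\lambda)\Phi^{li}(-\lambda)\le\ep^2\sum_{i\ne l}\Phi^{il}(\lambda)\Phi^{li}(\lambda)\\
&=\ep^2\bigl(n(n-1)\Phi(\lambda)^2-\Sigma(\lambda)\bigr)\le\ep^2\bigl(n^2\Phi(\lambda)^2+\Sigma(-\lambda)\bigr).
\end{align*}
Since $\ep>0$, this rearranges to
\begin{equation}\label{upper}
(1-\ep_\ell^2)\,w_\ell^2\le4n^2 .
\end{equation}

\emph{Conclusion.} By \eqref{lower} and \eqref{upper}, $n^2\ep_\ell^4+\ep_\ell^2\ge1$. This forces $\ep_\ell^2\ge1/(n+1)$.

Next, number the $\lambda_\ell>1$ in increasing order, and put $W_0=0$. By \eqref{lower},
\[
\sqrt{W_\ell}-\sqrt{W_{\ell-1}}\ge\frac{w_\ell}{2\sqrt{W_\ell}}\ge\frac1{\sqrt2\,\ep_\ell}.
\]
Let $\ell^*$ be the last of these indices with $\ep_{\ell^*}\le1/2$, if there is one. Then \eqref{lower} and \eqref{upper} give
\[
\sum_{\ell\le\ell^*}\ep_\ell^{-1}\le\sqrt{2W_{\ell^*}}\le\ep_{\ell^*}w_{\ell^*}\le2n/\sqrt3 .
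\]
The same argument applies to the $\lambda_\ell<1$, taken in decreasing order. Each remaining term is less than $2$, and there are at most $n$ of them. The total is at most $4n/\sqrt3+2n\le5n$.
\end{proof}

\subsection{Proof of Theorem \ref{free}}
The case $n=1$ is trivial. Let $\alpha,\beta\in\rr^n$ list the eigenvalues of $M$ and $N$. Then $nF_H(x)$ has the law of the number of nonpositive eigenvalues of $\diag(\alpha-x\mathbf 1)-U\diag(-\beta)U^*$. By Lemma \ref{dense}, we can choose a regular pair within distance $\eta^2$ of $(\alpha-(x+\eta)\mathbf 1,-\beta)$. As $\eta\downarrow0$, the count $\nn$ for this pair converges to the above number for every $U$.

Sums of $n$ independent Bernoulli variables are closed under convergence in law, and bounds on moments and exponential moments pass to the limit. So it suffices to study $\nn$ for a regular pair. The Bernoulli representation is then \eqref{factor}. Put
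\[
\psi(s)=\log\ee e^{s(\nn-\ee\nn)},\qquad v(s)=\frac1{4\cosh^2(s/2)},\qquad h(s)=\log\coth\frac{|s|}2 .
\]
By \eqref{factor}, $\psi''(s)=\sum_\ell v(s-s_\ell)$. Also $\psi(0)=\psi'(0)=0$ and $\psi''(0)=\var(\nn)$.

\emph{Proof of \eqref{main1}.} Proposition \ref{sep} says that $\sum_{\ell'\ne\ell}h(s_\ell-s_{\ell'})\le\frac12\log(n+1)$. The even function $h$ is convex and decreasing on $(0,\infty)$. Hence for every $s\in\rr$,
\begin{equation}\label{hsum}
{\sum_\ell}'\,h(s-s_\ell)\le\tfrac12\log(n+1),
\end{equation}
where the prime means that the nearest $s_\ell$ on each side of $s$ is omitted. Indeed, this sum is convex between consecutive points $s_\ell$ and monotone outside their range. Since $v\le1/4$ and $h=-\frac12\log(1-4v)\ge2v$, we get
\[
\psi''(s)\le\tfrac12+\tfrac14\log(n+1)=L_n/4 .
\]
This gives the variance bound and $\psi(s)\le L_ns^2/8$. The tail bound follows from Markov's inequality.

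\emph{Proof of \eqref{main2}.} For $j\in\mathbb Z$, let $r_j$ be the number of $s_\ell$ in $[j,j+1)$. Each of them has $\ep_\ell^{-1}\ge2^{r_j-1}$, because $\tanh(1/2)<1/2$. As $r2^{r-1}\ge2^r-1$ for integers $r\geq 0$, Proposition \ref{sep} gives
\begin{equation}\label{counts}
\sum_j(2^{r_j}-1)\le5n .
\end{equation}
Let $S\ge1$. The function $v$ is a probability density with $v(s)\le e^{-|s|}$. So for $s_\ell\in[j,j+1)$,
\[
\int_{-S}^Sv(s-s_\ell)\,ds\le\min\{1,e^{S-|s_\ell|}\}\le e^{2-|j|/S}.
\]
The sum $\Lambda=\sum_je^{-|j|/S}$ lies in $[2S,3S]$. By Jensen's inequality and \eqref{counts},
\[
\int_{-S}^S\psi''\le e^2\sum_jr_je^{-|j|/S}\le e^2\Lambda\log_2(1+5n/\Lambda)\le\kappa S\log(2+n/S).
\]
Together with $\psi(s)\le L_ns^2/8$ for $|s|\le1$, this shows that
\[
\psi(s)\le\kappa s^2\log(2+n/|s|)\qquad\text{for all }s\ne0 .
\]
Given $t>0$, put $L=\log(2+1/t)$ and $s=nt/(CL)$. If $C$ is a large enough universal constant, then
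\[
\kappa\log(2+n/s)\le\kappa(\log C+2L)\le CL/2 .
\]
Hence $\psi(\pm s)-snt\le-n^2t^2/(2CL)$, and Markov's inequality gives \eqref{main2}.

\emph{Proof of \eqref{main3}.} The Fourier transforms of $v$ and $h$ are $\pi\xi/\sinh\pi\xi$ and $(\pi/\xi)\tanh(\pi\xi/2)$. Their ratio is
\[
\frac2{\pi^2}\Bigl(\frac{\pi\xi/2}{\sinh(\pi\xi/2)}\Bigr)^2 .
\]
Thus $v=2\pi^{-2}\varrho*h$, where the probability density $\varrho$ is the convolution square of $2v(2\,\cdot)$. In particular $\varrho(s)\le\kappa e^{-|s|}$. With $\delta(s)=\dist(s,\{s_\ell\})$, the bound \eqref{hsum} gives
\[
\psi''(0)\le\frac2{\pi^2}\int\varrho(s)\Bigl(\frac12\log(n+1)+2h(\delta(s))\Bigr)ds .
\]
By \eqref{counts}, $r_j\le\kappa\log n$. So in any unit interval, the set $\{\delta\le y\}$ has measure at most $\kappa y\log n$ for $0<y\le1$. Since $h(y)\le\log(1+2/y)$, the integral of $h(\delta)$ over a unit interval is at most $\kappa\log\log n$. This proves \eqref{main3}. \qed

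\begin{proof}[Proof of Corollary \ref{kolm}]
For $1\le j<n$, let $x_j$ be a $(j/n)$-quantile of $\ee F_H$. By monotonicity, $\sup_x|F_H(x)-\ee F_H(x)|$ exceeds the maximum over the points $x_j$ and $x_j-$ by at most $1/n$. At each of these points we have $\psi(s)\le L_ns^2/8$. The usual bound for the maximum of at most $4n$ subgaussian variables shows that the expected maximum is at most $n^{-1}\sqrt{L_n\log(4n)/2}\le L_n/n$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}
Let $m=n/2$. The eigenvalues of $H$ are $1\pm\cos\theta_j$, where $\theta_1,\ldots,\theta_m$ are the principal angles between the ranges of $A$ and $B$. The law $\mu$ of the points $\xi_j=1-2\cos^2\theta_j$ has density proportional to $\Delta(\xi)^2$ on $[-1,1]^m$ (see \cite{collins05}). Thus $nF_H(x)=\#\{j:\xi_j\le0\}$, which has mean $m/2$.

The one point intensity $\rho$ of this process is the sum of the squares of the first $m$ orthonormal Legendre polynomials. Classical estimates \cite{szego75} give $\rho(y)\le\kappa m(1-y^2)^{-1/2}$ on $(-1,1)$ and $\rho\ge cm$ on $[-\frac12,\frac12]$. The two point intensity is at most $\rho\otimes\rho$.

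For $1/m\le\delta\le1/20$, put $L=\log(1/(2\delta))$ and
\[
\phi(y)=\delta\min\bigl\{1,\ L^{-1}\log^+(1/(2|y|))\bigr\}.
\]
Let $D(y,y')=(\phi(y)-\phi(y'))/(y-y')$ and $D(y,y)=\phi'(y)$. Then $|D|\le1/2$, and direct integration gives
\[
\iint D^2\le\kappa\delta^2/L,\qquad\int\phi^2\le\kappa\delta^2/L^2,\qquad\int(\phi')^2\le2\delta/L^2 .
\]
Let $\nu$ be the law of the points $\xi_j-\phi(\xi_j)$. Integration by parts shows that $\ee\sum_{i,j}D(\xi_i,\xi_j)=0$. The relative entropy of $\nu$ with respect to $\mu$ is therefore
\[
\mathcal H=-\ee\sum_{i,j}\log\bigl(1-D(\xi_i,\xi_j)\bigr)\le\ee\sum_{i,j}D(\xi_i,\xi_j)^2\le\kappa m^2\delta^2/L .
\]
In the last step, the bound on $\int\phi^2$ handles the pairs with one point outside $[-\frac34,\frac34]$.

The number of moved points in $[-1,0]$ is $\#\{j:\xi_j\le\delta\}$. Its mean is at least $m/2+cm\delta$. Its variance is at most $L_n/4$, by \eqref{main1} at another value of $x$. Choose $\delta$ to be a large enough constant multiple of $t$. In the stated range of $t$, Chebyshev's inequality shows that the event
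\[
E=\bigl\{\#\{j:\xi_j\le0\}\ge m/2+nt\bigr\}
\]
has $\nu(E)\ge1/2$. The entropy inequality $\nu(E)\log(1/\mu(E))\le\mathcal H+\log2$ now gives the lower bound, since $n^2t^2/\log(1/t)\ge c$ in this range. The smallest admissible $t$ gives the assertion about the variance. \qed

\end{document}
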